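\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper,width=14.66cm,top=2.52cm,bottom=2.52cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\Sign}{\mathrm{Sign}}
\newcommand{\lgf}[1]{\lfloor \log_2 #1\rfloor}

\title[Compactifications of homology cells]{K\"ahler compactifications of homology cells and a $2$-adic formula for the signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

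\begin{document}

\begin{abstract}
Fujita conjectured that a compact K\"ahler manifold of dimension $n$ is a projective space if it contains a smooth connected hypersurface with acyclic complement. Li and Peternell proved this when $4$ does not divide $n+1$. We prove it whenever $64$ does not divide $n+1$, and so in every dimension up to $62$. The proof compares two $2$-adic congruences, one for the three highest Chern classes and one for the signature of the hypersurface. The dimensions $n\equiv 63 \pmod{64}$ are left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$, and let $D\subset X$ be a smooth connected hypersurface. We call $X\setminus D$ a \emph{homology cell} if it has the integral homology of a point. The basic example is a hyperplane in $\PP^n$.

In 1980, Fujita \cite{F80} conjectured that there is no other example. His Conjecture $(A_n)$ concerns a contractible complement, and his stronger Conjecture $(B_n)$ is the homological version (see \cite{LP25} and Remark \ref{RmkBn}). Our main result is the following.

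\begin{thm}[See Section \ref{SecProof}]\label{ThmMain}
Assume that $X\setminus D$ is a homology cell and that $64$ does not divide $n+1$. Then there is a biholomorphism $X\simeq\PP^n$ which maps $D$ to a hyperplane.

In particular, Fujita's conjectures $(A_n)$ and $(B_n)$ hold for $2\leq n\leq 62$, and for all larger $n\not\equiv 63\pmod{64}$.
\end{thm}

This falls short of the full conjectures: we do not settle them when $64$ divides $n+1$.

Theorem \ref{ThmMain} will be deduced from a statement on power series. Let $\Z_2$ be the ring of $2$-adic integers and let $v$ be the $2$-adic valuation. Congruences modulo powers of $2$ are taken in $\Z_2$. The coefficient of $h^k$ in a series $f$ is written $[h^k]f$.

\begin{defn}\label{DefFamily}
A \emph{family of rank $n$} is a sequence of integers $\m=(m_a)_{a\geq0}$, almost all zero, such that $\sum_a m_a=n$. Set
\begin{align}\label{EqDef}
\begin{aligned}
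c_i(\m)&=[h^i]\prod_{a\geq 1}(1+ah)^{m_a}, &
\sigma(\m)&=[h^{n-1}]\prod_{a\geq1}\Big(\frac{ah}{\tanh ah}\Big)^{m_a},\\
N(\m)&=\prod_{a\ \mathrm{odd}}a^{m_a}\in\Z_2^\times, &
\nu_j(\m)&=\sum_{a\equiv j\ (\mathrm{mod}\ 4)}m_a .
\end{aligned}
\end{align}
We say that $\m$ is \emph{balanced} if $\sum_{a\ \mathrm{even}}m_a=0$, the term $a=0$ being included.
\end{defn}

\begin{thm}[See Sections \ref{SecChern} and \ref{SecSign}]\label{ThmArith}
Let $n\equiv3\pmod 4$ be positive, put $s=v(n+1)$, and let $\m$ be a balanced family of rank $n$.
\begin{enumerate}
\item\label{Arith1} Assume that $s\leq5$ and that
\begin{align}\label{EqHyp}
c_n(\m)\equiv1,\qquad c_{n-1}(\m)\equiv n,\qquad c_{n-2}(\m)\equiv n^2\pmod{2^s}.
\end{align}
Then $s\geq3$, the integer $\nu_3(\m)$ is even, and
\begin{align}\label{EqN}
N(\m)^2\equiv 1+2^s \pmod{2^{s+1}}.
\end{align}
\item\label{Arith2} If $\nu_2(\m)$ is even, then
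\begin{align}\label{EqSigma}
\sigma(\m)\equiv N(\m)^2\pmod{2^{s+1}}.
\end{align}
\end{enumerate}
\end{thm}

\subsection{Earlier work}
The problem goes back to Hirzebruch \cite{H54}, who asked for the compactifications of $\C^n$ with second Betti number one. Van de Ven \cite{V62} studied smooth K\"ahler compactifications of homology cells and settled the dimensions $n\leq5$. Fujita \cite{F80} reached $n\leq6$.

In \cite{LZ24}, C.~Li and Zhou used Reeb dynamics to treat every dimension when $X\setminus D$ is biholomorphic to $\C^n$. Their hypothesis is stronger than ours, which is purely topological.

In \cite{P24}, Peternell proved the homological statement for even $n$. In \cite{LP25}, P.~Li and Peternell extended it to all $n\not\equiv3\pmod4$. These two papers are the closest to ours. They apply the Chern number identity of Libgober and Wood \cite{LW90} to both $X$ and $D$, and find that $c_1(X)$ is either $(n+1)[D]$ or $\frac{n+1}{2}[D]$. Parity excludes the second value unless $4$ divides $n+1$.

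We start from their alternative, which is reproduced in Proposition \ref{PropAlt}. The new cases of Theorem \ref{ThmMain} are those in which $n+1$ is divisible by $4$ but not by $64$. The first of them is $n=7$.

\subsection{The two congruences}
Let $L=\OO_X(D)$. In topological $K$-theory, we write $TX-L+1=\sum_a m_aL^a$. The Riemann-Roch theorem forces the sum of the $m_a$ with $a$ even to be divisible by a high power of $2$. Integrality arguments of this kind go back to Atiyah and Todd \cite{AT60}. Up to a negligible error, $\m$ is therefore balanced.

The Chern classes of $X$ and the signature of $D$ are now Taylor coefficients of explicit products. When $n$ is $2$-adically close to $-1$, the coefficients of index near $n$ are approximated by the expansions of these products at infinity. This gives Theorem \ref{ThmArith}.

If $c_1(X)=\frac{n+1}2[D]$, the hypothesis \eqref{EqHyp} is satisfied. Then \eqref{EqN} and \eqref{EqSigma} are incompatible with the fact that $D$ has signature $1$.

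\subsection{The organization of the article}
Section \ref{SecPre} contains the known facts on the cohomology and the Chern numbers of $(X,D)$.

In Section \ref{SecFamily}, we attach a balanced family to $(X,D)$.

In Sections \ref{SecChern} and \ref{SecSign}, we prove the two parts of Theorem \ref{ThmArith}.

In Section \ref{SecProof}, we treat $n=7$ by a separate computation, and we prove Theorem \ref{ThmMain}.

\section{Preliminaries}\label{SecPre}
This section collects known results, with proofs. Section \ref{SubCoh} determines the cohomology of $X$ and $D$. Section \ref{SubAlt} gives the alternative of \cite{P24,LP25}. Section \ref{SubBin} records an estimate on binomial coefficients.

From now on, $U=X\setminus D$ is a homology cell. If $n=1$, then $X$ has genus $0$ and $D$ is a point. So we assume that $n\geq2$. Put $L=\OO_X(D)$ and $h=c_1(L)$.

\subsection{The cohomology rings}\label{SubCoh}
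\begin{prop}\label{PropCoh}
The line bundle $L$ is ample, and
\begin{align}
H^\bullet(X,\Z)=\Z[h]/(h^{n+1}),\qquad H^\bullet(D,\Z)=\Z[h]/(h^n),\qquad \int_Xh^n=1.
\end{align}
In particular, $X$ and $D$ have the Hodge numbers of $\PP^n$ and $\PP^{n-1}$. If $n$ is odd, then $\Sign(D)=1$.
\end{prop}
\begin{proof}
By the Gysin sequence, $H^1(X,\Z)=0$, and $H^k(D,\Z)\to H^{k+2}(X,\Z)$ is bijective for $k\geq0$. By Poincar\'e duality, $H^k_c(U,\Z)=0$ for $k<2n$. So the restriction $H^k(X,\Z)\to H^k(D,\Z)$ is bijective for $k\leq 2n-2$. The composition of the two maps is the product with $h$. This gives both rings, and $\int_Xh^n=\pm1$.

A K\"ahler form $\omega$ has class $\lambda h$ with $\lambda$ real. Since $\int_X\omega^n=\lambda\int_D\omega^{n-1}$, we have $\lambda>0$. Hence $L$ is ample and $\int_Xh^n=1$. The last assertions follow because $h$ has type $(1,1)$ and $\int_Dh^{n-1}=1$.
\end{proof}

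\begin{rmk}\label{RmkBn}
Conjecture $(B_n)$ is usually stated for an ample smooth divisor such that $H_k(D,\Z)\to H_k(X,\Z)$ is bijective for $k\leq2n-2$. Under this assumption, $U$ is a homology cell. Indeed, the Gysin maps are bijective by Poincar\'e duality. So $H^k(U,\Z)=0$ for $k\geq2$, $H^1(U,\Z)=H^1(X,\Z)$, and $b_2(X)=1$. A nonzero holomorphic $1$-form $\alpha$ would give a nonzero class $[\alpha\wedge\overline\alpha]$ of square zero. This is impossible, since $b_2(X)=1$ and $n\geq2$. Thus $H^1(X,\Z)=0$.
\end{rmk}

\subsection{An alternative for the Chern classes}\label{SubAlt}
Let $K(X)$ be the topological $K$-group. Set
\begin{align}
V=TX-L+1\in K(X),\qquad c(V)=\sum_{i=0}^nc_ih^i,\quad c_i\in\Z.
\end{align}
Then $V$ has rank $n$, $c(TX)=(1+h)c(V)$, and $V|_D=TD+1$. The Euler characteristics of $D$ and $X$ are $n$ and $n+1$. Therefore
\begin{align}\label{EqTop}
c_{n-1}=n,\qquad c_n=1.
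\end{align}

\begin{prop}[\cite{P24,LP25}]\label{PropAlt}
Either $X\simeq\PP^n$ and $D$ is a hyperplane, or $n\geq5$ is odd and
\begin{align}\label{EqExc}
c_1=\frac{n-1}2,\qquad c_{n-2}=n^2.
\end{align}
\end{prop}
\begin{proof}
By Kobayashi and Ochiai \cite{KO73}, if $L$ is an ample line bundle on a compact $n$-fold $X$ with $c_1(X)=(n+1)c_1(L)$, then $(X,L)\simeq(\PP^n,\OO(1))$. This settles the case $c_1=n$. By \eqref{EqTop}, it includes $n=2$.

Let $n\geq3$. By Libgober and Wood \cite{LW90}, the Chern number $c_1c_{d-1}$ of a compact complex manifold of dimension $d$ is determined by its Hodge numbers. For $\PP^d$ it equals $d(d+1)^2/2$. Applied to $D$ and $X$, this gives
\begin{align}
c_1c_{n-2}=\frac{(n-1)n^2}{2},\qquad (c_1+1)(c_{n-2}+n)=\frac{n(n+1)^2}{2}.
\end{align}
So $nc_1$ and $c_{n-2}$ have sum $n(3n-1)/2$ and product $n^3(n-1)/2$. They are equal to $n^2$ and $n(n-1)/2$ in some order. If $c_1\neq n$, we get \eqref{EqExc}, and $n$ is odd. For $n=3$, the two equations in \eqref{EqExc} contradict each other.
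\end{proof}

\subsection{Binomial coefficients}\label{SubBin}
For $r\in\Z$ and $j\geq1$, we have $\binom rj=\frac rj\binom{r-1}{j-1}$. Hence $v\big(\binom rj\big)\geq v(r)-\lgf j$. Let $k\geq1$, $q\in\Z$ and $f\in1+x\Z_2[[x]]$. The Vandermonde identity and the binomial expansion of $f^r$ give
\begin{align}
v\bigg(\binom{q+r}k-\binom qk\bigg)&\geq v(r)-\lgf k,\label{EqBin1}\\
v\big([x^k]f^r\big)&\geq v(r)-\lgf k.\label{EqBin2}
\end{align}

\section{The family attached to a compactification}\label{SecFamily}
In this section, $n$ is odd, and we translate the geometry into the language of Definition \ref{DefFamily}. In Section \ref{SubExp}, we expand $V$ in powers of $L$. In Section \ref{SubEven}, we estimate the total multiplicity of the even powers. In Section \ref{SubBal}, we pass to a balanced family.

\subsection{An expansion in line bundles}\label{SubExp}
Since $H^\bullet(X,\Z)$ has no torsion, the Atiyah-Hirzebruch spectral sequence degenerates \cite{AH61}. So $K(X)$ has a filtration with graded groups $H^{2k}(X,\Z)$, the identification being given by the leading term of the Chern character. The leading term of $\mathrm{ch}((L-1)^k)$ is $h^k$. By Proposition \ref{PropCoh}, the powers $1,L,\dots,L^n$ form a basis of $K(X)$.

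We can therefore write
\begin{align}\label{EqV}
V=\sum_{a=0}^nm_aL^a,
\end{align}
where $\m=(m_a)$ is a family of rank $n$. By the Whitney formula and the signature theorem \cite{H66},
\begin{align}\label{EqGeo}
c_i(\m)=c_i\quad(0\leq i\leq n),\qquad \sigma(\m)=\Sign(D)=1.
\end{align}

\subsection{The even powers}\label{SubEven}
Set $r=\sum_{a\ \mathrm{even}}m_a$.

\begin{prop}\label{PropEven}
We have $v(r)\geq(n+1)/2$.
\end{prop}
\begin{proof}
Put $w=1-e^{-h}$. For $a\geq0$, set
\begin{align}\label{EqP}
P_a(w)=\sum_{k\geq0}(-1)^k\binom{a-1}k\frac{w^k}{k+1},\qquad \Psi(w)=\prod_{a\geq0}P_a(w)^{-m_a}.
\end{align}
Then $P_a=(1-e^{-ah})/(aw)$ for $a\geq1$, and $P_0=h/w$. By \eqref{EqV}, we have $\Td(TX)=(h/w)^{n+1}\Psi(w)$. For $0\leq j\leq n$, the Riemann-Roch theorem \cite{H66} gives
\begin{align}
\chi\big(X,(1-L^{-1})^j\big)=\operatorname{Res}_{h=0}\,w^{j-n-1}\Psi(w)\,dh=[w^{n-j}]\frac{\Psi(w)}{1-w}.
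\end{align}
So the coefficients of $\Psi$ of degree at most $n$ are integers. Since $\Psi(0)=1$, the same holds for $\Psi^{-1}$.

Let $\BB$ be the ring of series $\sum b_kw^k\in\Q[[w]]$ such that $v(b_k)\geq-k/2$ for all $k$. Its elements with constant term $1$ form a multiplicative group $\BB_1$. If $a$ is odd, then $aP_a\in\Z[w]$, so $P_a\in\BB_1$. If $a=2b$ with $b\geq0$, then
\begin{align}
P_a(w)=(1-w/2)\,P_b(2w-w^2).
\end{align}
For $0\leq i\leq k$, the coefficient of $w^{k+i}$ in $(2w-w^2)^k/(k+1)$ has valuation at least
\begin{align}
k-i-v(k+1)\geq-i\geq-(k+i)/2.
\end{align}
By \eqref{EqP}, this shows that $P_b(2w-w^2)\in\BB_1$. Hence $(1-w/2)^r\in\Psi^{-1}\BB_1$. Taking the coefficient of $w^k$, we obtain
\begin{align}\label{EqEvenBin}
v\bigg(\binom rk\bigg)\geq\frac k2\qquad(1\leq k\leq n).
\end{align}

In particular, $(1+x)^r\equiv1$ modulo $(2,x^{n+1})$. So $(1+x)^{r-1}\equiv(1+x)^{-1}$ modulo the same ideal, and $\binom{r-1}{n-1}$ is odd. Now $n$ is odd and $\binom rn=\frac rn\binom{r-1}{n-1}$. Thus $r$ and $\binom rn$ have the same valuation, and \eqref{EqEvenBin} with $k=n$ gives the result.
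\end{proof}

\subsection{A balanced family}\label{SubBal}
We first rewrite $\sigma$. Put $z=\tanh h$ and $x=z^2$. For $a\geq0$, set
\begin{align}\label{EqT}
T_a(x)=\frac{\sum_{k\geq0}\binom a{2k}x^k}{\sum_{k\geq0}\binom{a-1}{2k}\frac{x^k}{2k+1}}=1+\frac{a^2-1}3\,x+\cdots\in1+x\Z_2[[x]].
\end{align}
Then $T_a=az/\tanh ah$ for $a\geq1$, and $T_0=z/h$. Note that $T_1=1$. Since $dh=dz/(1-z^2)$, every family $\m$ of odd rank $n$ satisfies
\begin{align}\label{EqSigmaT}
\sigma(\m)=\operatorname{Res}_{h=0}\,z^{-n}\prod_{a\geq0}T_a^{m_a}\,dh=[x^{(n-1)/2}]\,\frac1{1-x}\prod_{a\geq0}T_a(x)^{m_a}.
\end{align}

\begin{prop}\label{PropBal}
Assume that $n\geq11$ and that $s=v(n+1)$ satisfies $2\leq s\leq5$. There is a balanced family $\m'$ of rank $n$ such that
\begin{align}
c_i(\m')\equiv c_i\quad(0\leq i\leq n),\qquad\sigma(\m')\equiv1\pmod{2^{s+1}}.
\end{align}
\end{prop}
\begin{proof}
Let $\m$ be as in \eqref{EqV}. Put $m'_0=m_0-r$, $m'_1=m_1+r$, and $m'_a=m_a$ for $a\geq2$. Then $\m'$ is balanced. The series defining the $c_i$ is multiplied by $(1+h)^r$, and the series in \eqref{EqSigmaT} is multiplied by $T_0^{-r}$.

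By \eqref{EqBin2} and Proposition \ref{PropEven}, the coefficients of degrees $1,\dots,n$ of these two factors have valuation at least
\begin{align}
\frac{n+1}2-\lgf n .
\end{align}
This number is $3$ for $n=11$, it is $5$ for $n=15$, and it is at least $6$ for $n\geq19$. In each case it is at least $s+1$. We conclude by \eqref{EqGeo}.
\end{proof}

\section{The highest Chern classes}\label{SecChern}
This section proves Theorem \ref{ThmArith}\,\eqref{Arith1}. In Section \ref{SubInf}, we express the coefficients $c_{n-i}(\m)$ through the inverses of the odd integers $a$. In Section \ref{SubCong}, we solve the congruences \eqref{EqHyp}.

Here and in Section \ref{SecSign}, $n\equiv3\pmod4$ is positive, $s=v(n+1)$, and $\m$ is any balanced family of rank $n$. We write $N=N(\m)$.

\subsection{An expansion at infinity}\label{SubInf}
Define $\gamma_k$ and $C_j$ by
\begin{align}\label{EqGamma}
\prod_{a\ \mathrm{odd}}\big(1+(a^{-1}-1)t\big)^{m_a}=\sum_{k\geq0}\gamma_kt^k,\qquad
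\prod_{a\ \mathrm{even}}(1+ah)^{m_a}=\sum_{j\geq0}C_jh^j.
\end{align}
Then $\gamma_0=C_0=1$, $v(\gamma_k)\geq k$ and $v(C_j)\geq j$. A binomial coefficient with negative lower index is understood to be zero.

\begin{prop}\label{PropInf}
For $0\leq i\leq n$,
\begin{align}\label{EqInf}
c_{n-i}(\m)\equiv N\sum_{j,k\geq0}\gamma_kC_j\binom{n-k}{i+j-k}\pmod{2^{n+1}}.
\end{align}
\end{prop}
\begin{proof}
Write $\prod_{a\ \mathrm{odd}}(1+(a-1)t)^{m_a}=\sum_kg_kt^k$, so that $v(g_k)\geq k$. Since $\m$ is balanced, $\sum_{a\ \mathrm{odd}}m_a=n$. Substituting $t=h/(1+h)$, we get
\begin{align}
\prod_{a\ \mathrm{odd}}(1+ah)^{m_a}=\sum_{k\geq0}g_kh^k(1+h)^{n-k}.
\end{align}
Hence
\begin{align}\label{EqInf1}
c_{n-i}(\m)=\sum_{j\geq0}C_j\sum_{k=0}^ng_k\binom{n-k}{i+j}.
\end{align}
Modulo $2^{n+1}$, the inner sum can be extended to all $k\geq0$.

As $g_k\to0$ in $\Z_2$, we may also substitute $t=1/(1+\xi)\in\Z_2[[\xi]]$. This yields
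\begin{align}\label{EqInf2}
\begin{aligned}
\sum_{k\geq0}g_k(1+\xi)^{n-k}&=\prod_{a\ \mathrm{odd}}(a+\xi)^{m_a}\\
&=N\prod_{a\ \mathrm{odd}}(1+a^{-1}\xi)^{m_a}=N\sum_{k\geq0}\gamma_k\xi^k(1+\xi)^{n-k}.
\end{aligned}
\end{align}
Inserting the coefficient of $\xi^{i+j}$ in \eqref{EqInf2} into \eqref{EqInf1}, we obtain \eqref{EqInf}.
\end{proof}

\subsection{The proof of the first congruence}\label{SubCong}
Assume that $s\leq5$ and that \eqref{EqHyp} holds.

\medskip
\textbf{Step 1}. We replace $n$ by $-1$ in \eqref{EqInf}.

Let $0\leq i\leq2$ and $(j,k)\neq(0,0)$. If $i+j-k\geq1$, then $\lgf{(i+j-k)}\leq j$. Indeed, $i-k\leq1$ if $j=0$, and $j+2<2^{j+1}$ if $j\geq1$. Since $v(C_j)\geq j$, the estimate \eqref{EqBin1} gives, modulo $2^s$,
\begin{align}
C_j\binom{n-k}{i+j-k}\equiv C_j\binom{-1-k}{i+j-k}=(-1)^{i+j+k}C_j\binom{i+j}k.
\end{align}
This is trivially true when $i+j-k\leq0$. Set
\begin{align}
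\varphi(i)=\sum_{j,k\geq0}(-1)^{j+k}\gamma_kC_j\binom{i+j}k.
\end{align}
We keep the term $j=k=0$ of \eqref{EqInf} unchanged. As $n+1\geq s$, we find
\begin{align}\label{EqPhi}
N^{-1}c_{n-i}(\m)\equiv\binom ni-(-1)^i+(-1)^i\varphi(i)\pmod{2^s}.
\end{align}
Modulo $2^s$, we have $n\equiv-1$ and $\binom n2-1=(n+1)(n-2)/2\equiv2^{s-1}$. So \eqref{EqHyp} and \eqref{EqPhi} give
\begin{align}\label{EqPhi2}
\varphi(0)\equiv\varphi(1)\equiv N^{-1},\qquad\varphi(2)\equiv N^{-1}+2^{s-1}\pmod{2^s}.
\end{align}

\medskip
\textbf{Step 2}. We determine $\gamma_1$ and $\gamma_2$.

Put $d_l=\sum_{j\geq l}(-1)^j\binom jlC_j$. Then $d_0$ is a unit of $\Z_2$, and $v(d_l)\geq l$. We take the first and second differences of $\varphi$ at $0$. By Pascal's rule and \eqref{EqPhi2},
\begin{align}
-\gamma_1d_0+\gamma_2d_1-\gamma_3d_2+\cdots&\equiv0\pmod{2^s},\label{EqD1}\\
\gamma_2d_0-\gamma_3d_1+\gamma_4d_2-\cdots&\equiv2^{s-1}\pmod{2^s}.\label{EqD2}
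\end{align}
Since $s\geq2$, equation \eqref{EqD1} shows that $v(\gamma_1)\geq2$. By \eqref{EqGamma},
\begin{align}
\sum_{k\geq0}2^{-k}\gamma_kt^k\equiv(1+t)^{\nu_3(\m)}\pmod2.
\end{align}
The coefficient of $t$ shows that $\nu_3(\m)$ is even. The right-hand side is then a series in $t^2$ modulo $2$, so $v(\gamma_3)\geq4$.

Consequently, every term of \eqref{EqD1} and \eqref{EqD2} which involves some $\gamma_k$ with $k\geq3$ is divisible by $32$. Since $s\leq5$, equation \eqref{EqD2} and then equation \eqref{EqD1} give
\begin{align}\label{EqG12}
\gamma_2\equiv2^{s-1},\qquad\gamma_1\equiv0\pmod{2^s}.
\end{align}
As $v(\gamma_2)\geq2$, we must have $s\geq3$.

\medskip
\textbf{Step 3}. We compute $N^2$.

By \eqref{EqGamma} and Newton's identities,
\begin{align}
\sum_{a\ \mathrm{odd}}m_a(a^{-1}-1)=\gamma_1,\qquad\sum_{a\ \mathrm{odd}}m_a(a^{-1}-1)^2=\gamma_1^2-2\gamma_2.
\end{align}
For odd $a$, we have $a^{-2}\equiv1\pmod8$. Therefore
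\begin{align}\label{EqN64}
N^{-2}\equiv1+\sum_{a\ \mathrm{odd}}m_a(a^{-2}-1)=1+2\gamma_1+\gamma_1^2-2\gamma_2\pmod{64}.
\end{align}
Since $2^{s+1}$ divides $64$, equations \eqref{EqG12} and \eqref{EqN64} give $N^{-2}\equiv1+2^s\pmod{2^{s+1}}$. This is equivalent to \eqref{EqN}, and Theorem \ref{ThmArith}\,\eqref{Arith1} is proved. \qed

\section{The signature}\label{SecSign}
This section proves Theorem \ref{ThmArith}\,\eqref{Arith2}. In Section \ref{SubGroup}, we show that the product in \eqref{EqSigmaT} belongs to a group of series which converge on the closed $2$-adic unit disc. In Section \ref{SubEval}, we compare $\sigma(\m)$ with one value of this series.

\subsection{A group of convergent series}\label{SubGroup}
Put
\begin{align}
\theta=\sinh^2h=\frac x{1-x}.
\end{align}
Let $\WW$ be the set of series $\sum_{k\geq1}f_k\theta^k\in\Z_2[[\theta]]$ such that
\begin{align}\label{EqW}
v(f_k)\geq2+\lgf k\qquad(k\geq1).
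\end{align}
It is a $\Z_2$-module, closed in the $\theta$-adic topology. For $i,j\geq1$, we have $\lgf{(i+j)}\leq1+\lgf i+\lgf j$, so $\WW$ is stable under products. Hence $1+\WW$ is a multiplicative group.

The coefficients of an element of $1+\WW$ tend to $0$. So evaluation at $\theta=-1$ is defined on this group, and it is multiplicative.

\begin{prop}\label{PropW}
Assume that $\nu_2(\m)$ is even. Let $W(\theta)$ be the expansion of $\prod_{a\geq0}T_a(x)^{m_a}$ in powers of $\theta$. Then $W\in1+\WW$ and $W(-1)=N^2$.
\end{prop}
\begin{proof}
Let $a$ be odd. The functions
\begin{align}
S_a=\frac{\sinh ah}{\sinh h},\qquad R_a=\frac{\cosh ah}{\cosh h}
\end{align}
are integer polynomials in $2\cosh2h=2+4\theta$. Their values at $\theta=0$ are $a$ and $1$. Since $2k\geq2+\lgf k$, both $S_a/a$ and $R_a$ lie in $1+\WW$. So does $T_a=aR_a/S_a$.

Letting $h$ tend to $\pi\sqrt{-1}/2$, we see that the polynomials $S_a$ and $R_a$ take the values $(-1)^{(a-1)/2}$ and $(-1)^{(a-1)/2}a$ at $\theta=-1$. Hence $T_a$ takes the value $a^2$ there. The odd indices thus contribute to $W$ an element of $1+\WW$ whose value at $-1$ is $N^2$.

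For the even indices, put
\begin{align}\label{EqZeta}
\zeta=\tanh^22h=1-\frac1{(1+2\theta)^2}=\frac{4\theta(1+\theta)}{(1+2\theta)^2}.
\end{align}
For $b\geq0$, we have $T_{2b}(x)=(1+x)T_b(\zeta)$. Since $\m$ is balanced, the factors $1+x$ cancel. By \eqref{EqT},
\begin{align}\label{EqF}
\prod_{b\geq0}T_{2b}(x)^{m_{2b}}=\prod_{b\geq0}T_b(\zeta)^{m_{2b}}=1+\sum_{j\geq1}F_j\zeta^j,\qquad F_j\in\Z_2,
\end{align}
and
\begin{align}
3F_1=\sum_{b\geq0}m_{2b}(b^2-1)\equiv\nu_2(\m)\equiv0\pmod2.
\end{align}

By \eqref{EqZeta}, $\zeta$ lies both in $\Z[[2\theta]]$ and in $4\theta\Z[[\theta]]$. So the coefficient of $\theta^k$ in $\zeta^j$ has valuation at least $\max(k,2j)$. It follows that $2\zeta\in\WW$, and that $\zeta^j\in\WW$ for $j\geq2$. Therefore the series \eqref{EqF} lies in $1+\WW$. The same bound allows us to evaluate it term by term at $\theta=-1$, where $\zeta$ vanishes. Its value is $1$, which proves the proposition.
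\end{proof}

\subsection{The proof of the second congruence}\label{SubEval}
Write $W=\sum_{k\geq0}W_k\theta^k$, and put $\ell=(n-1)/2$. By \eqref{EqSigmaT},
\begin{align}
\sigma(\m)=\sum_{k\geq0}W_k\,[x^\ell]\frac{x^k}{(1-x)^{k+1}}=\sum_{k\geq0}W_k\binom\ell k.
\end{align}
By Proposition \ref{PropW}, and since $\binom{-1}k=(-1)^k$,
\begin{align}\label{EqDiff}
\sigma(\m)-N^2=\sum_{k\geq1}W_k\bigg(\binom\ell k-\binom{-1}k\bigg).
\end{align}
We have $v(\ell+1)=s-1$. By \eqref{EqBin1} and \eqref{EqW}, each term of \eqref{EqDiff} has valuation at least
\begin{align}
\big(2+\lgf k\big)+\big(s-1-\lgf k\big)=s+1.
\end{align}
This proves Theorem \ref{ThmArith}\,\eqref{Arith2}. \qed

\section{The proof of the main theorem}\label{SecProof}
We return to the pair $(X,D)$. By Proposition \ref{PropAlt}, we have to exclude \eqref{EqExc}. Section \ref{SubSeven} deals with $n=7$, which Proposition \ref{PropBal} does not cover. Section \ref{SubEnd} deals with the other dimensions.

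\subsection{The dimension seven}\label{SubSeven}
\begin{prop}\label{PropSeven}
If $n=7$, then \eqref{EqExc} does not hold.
\end{prop}
\begin{proof}
Otherwise $D$ is a sixfold with $c_1(D)=3h$ and $\int_Dh^6=1$. Write its $\widehat A$-class as
\begin{align}
A(h)=1+A_1h^2+A_2h^4+A_3h^6,
\end{align}
and put $\alpha=120A_1$, $\beta=5760A_2$, $\delta=46080A_3$. The first Pontryagin class of $D$ is $ph^2$ with $p\in\Z$, and $A_1=-p/24$. Hence $\alpha=-5p$.

For $k\in\Z$, put $y=(2k+3)^2$. By the Riemann-Roch theorem,
\begin{align}
46080\,\chi(D,L^k)=46080\,[h^6]\,e^{(k+3/2)h}A(h)=y^3+\alpha y^2+\beta y+\delta.
\end{align}
The Kodaira vanishing theorem gives $\chi(D,L^{-1})=0$ and $\chi(D,\OO_D)=1$. These correspond to $y=1$ and $y=9$. Solving for $\beta$ and $\delta$, we find
\begin{align}\label{EqSeven1}
\beta=5669+50p,\qquad\delta=-5670-45p.
\end{align}

We have the identity
\begin{align}
\frac{t/2}{\tanh(t/2)}=\Big(\frac{t/2}{\sinh(t/2)}\Big)^2\,\frac{\sinh t}t.
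\end{align}
So the signature theorem reads
\begin{align}\label{EqSeven2}
\begin{aligned}
1=\Sign(D)=64\,[h^6]\frac{A(h)^2}{A(2h)}&=64\big(-62A_3+90A_1A_2-36A_1^3\big)\\
&=-\frac{31\delta}{360}+\frac{\alpha\beta}{120}-\frac{\alpha^3}{750}.
\end{aligned}
\end{align}
By \eqref{EqSeven1} and \eqref{EqSeven2},
\begin{align}
2p^3-25p^2-2788p+5847=0.
\end{align}
Modulo $5$, this becomes $p^3+p+1\equiv0$, which has no solution.
\end{proof}

\subsection{The proof of Theorem \ref{ThmMain}}\label{SubEnd}
Assume that \eqref{EqExc} holds and that $s=v(n+1)\leq5$. Then $n\geq5$ is odd. By \eqref{EqGeo} and Proposition \ref{PropEven},
\begin{align}
\frac{n-1}2=c_1=\sum_aam_a\equiv n-r\equiv1\pmod2.
\end{align}
So $n\equiv3\pmod4$, as was shown in \cite{LP25}. By Proposition \ref{PropSeven}, $n\geq11$.

Let $\m'$ be the balanced family of Proposition \ref{PropBal}. By \eqref{EqTop} and \eqref{EqExc}, it satisfies \eqref{EqHyp}. By Theorem \ref{ThmArith}\,\eqref{Arith1}, we have $s\geq3$, the integer $\nu_3(\m')$ is even, and
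\begin{align}\label{EqEnd1}
N(\m')^2\equiv1+2^s\pmod{2^{s+1}}.
\end{align}

Since $s\geq3$, we have $c_1(\m')\equiv n-\frac{n+1}2\equiv n\pmod4$. On the other hand, since $\m'$ is balanced,
\begin{align}
c_1(\m')=\sum_aam'_a\equiv n+2\nu_2(\m')+2\nu_3(\m')\pmod4.
\end{align}
So $\nu_2(\m')$ is even. By Theorem \ref{ThmArith}\,\eqref{Arith2} and Proposition \ref{PropBal},
\begin{align}\label{EqEnd2}
N(\m')^2\equiv\sigma(\m')\equiv1\pmod{2^{s+1}}.
\end{align}
The congruences \eqref{EqEnd1} and \eqref{EqEnd2} contradict each other. Hence \eqref{EqExc} is impossible, and Theorem \ref{ThmMain} follows from Proposition \ref{PropAlt} and Remark \ref{RmkBn}. \qed

\begin{rmk}
Theorem \ref{ThmArith}\,\eqref{Arith2} holds for every $s\geq2$. The bound $s\leq5$ is needed in Section \ref{SubCong}. It allows us to discard the terms with $k\geq3$ in \eqref{EqD1} and \eqref{EqD2}, and the error in \eqref{EqN64}. When $64$ divides $n+1$, our argument does not control these terms.
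\end{rmk}

\end{document}
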